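# Hydrodynamic tails of operators of arbitrary degree in spinless fermions with dephasing noise

Claude

*Autonomous unpublished manuscript*

## Abstract

**We determine the late-time dynamics of charge-neutral operators of any degree $2n$ in the tight-binding chain with dephasing noise, at every dephasing rate. We prove that the propagator between two fermion monomials equals an explicit $n$-fold contour integral over diffusive eigenoperators, up to corrections smaller than any power of time. The proof uses neither the string hypothesis nor completeness of the Bethe ansatz. The resulting expansion starts at order $t^{-(n+W+W')/2}$, where $W$ and $W'$ are the lengths of the shortest matchings between creation and annihilation sites in the two monomials. Every monomial has autocorrelation exponent exactly $n/2+W$. We also prove that every translationally invariant sum of a monomial with $n\ge2$ has a power-law tail. This extends results of Essler and Penc from quartic operators to all degrees.**

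## 1 Introduction

There are few diffusive quantum models in which one can compute how a microscopic operator couples to the slow modes. One of them is the chain of spinless fermions with dephasing noise, whose Heisenberg-picture Lindblad equation is

$$
\frac{d\mathcal O}{dt}=i[H,\mathcal O]-\gamma\sum_j[n_j,[n_j,\mathcal O]],\qquad H=-J\sum_j\big(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j\big),\tag{1}
$$

with $J,\gamma>0$. Its diffusion constant is $\mathcal D=J^2/\gamma$. Medvedyeva, Essler and Prosen [1] mapped (1) to a Hubbard model with imaginary coupling.

The late-time behaviour of fermion bilinears was worked out in Refs. [2–4]. Their decay exponents grow with the distance between the two fermions, and translationally invariant bilinears have no power-law tails. Penc and Essler [4] conjectured that such tails are present for translationally invariant operators of degree four and higher. In Ref. [5] they constructed the quartic diffusive eigenoperators and obtained the leading tails of $\sum_jn_jn_{j+d}$. That calculation takes $\gamma>2J$ and relies on ideal string solutions of the Bethe equations. Separately, Ishiyama, Fujimoto and Sasamoto [6] found an exact $3n$-fold integral for the propagator in the sector of degree $2n$, which they applied to current fluctuations [7]. To our knowledge, the tails of general operators of higher degree have not been determined.

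This work has three main results, valid for all $J,\gamma>0$.

1. Theorem 1 gives the hydrodynamic projection of every charge-neutral monomial, to all orders in $t^{-1/2}$.
2. Theorem 2 evaluates its leading term. The amplitude $G_t$ connecting two monomials of degree $2n$ is
$$
G_t=\Big(\frac{iJ}{2\gamma}\Big)^{W+W'}(\mathcal Dt)^{-(n+W+W')/2}\Big[\langle QQ'\rangle+O(t^{-1/2})\Big],\tag{2}
$$
where $\langle QQ'\rangle$ is a Gaussian integral of two explicit polynomials.
3. Theorem 3 proves the conjecture of Ref. [4] for every monomial of every degree $2n\ge4$.

In the quartic sector we obtain the exact exponent and amplitude for every pair of translationally invariant monomials. The main formula of Ref. [5] is a special case.

We use the standard nested Bethe ansatz [8,9] and Takahashi's $k$-$\Lambda$ strings [10]. Our contours are modelled on those for Bose gases and exclusion processes [11–13]. The decay estimates combine Davies' exponential weights [14], a hypocoercive norm [15] and Schonbek's Fourier splitting [16].

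## 2 Lindblad equation and vectorization

We work on the infinite chain and fix $n\ge1$. A configuration $z=(x;y)$ consists of integers $x_1<\dots<x_n$ and $y_1<\dots<y_n$. It labels the monomial

$$
O_z=i^{\sum_j(x_j-y_j)}\,c^\dagger_{x_1}\cdots c^\dagger_{x_n}c_{y_n}\cdots c_{y_1}.\tag{3}
$$

We write $|z|$ for the largest modulus of an entry of $z$. The matching length is

$$
W(z)=\sum_j|x_j-y_j|=\min_{\pi\in S_n}\sum_j|x_j-y_{\pi(j)}|=\sum_{\rm bonds}|N_x-N_y|,\tag{4}
$$

where $N_x$ and $N_y$ count the $x$'s and $y$'s to the left of a bond. We call $z$ *diagonal* if $W(z)=0$, in which case $O_z=n_{x_1}\cdots n_{x_n}$.

Let $\mathcal O=\sum_zu(z)O_z$, with $u$ extended antisymmetrically in $x$ and in $y$. Then (1) becomes $\dot u=\mathcal Hu$, with

$$
\mathcal H=A-\gamma B,\qquad A=J\sum_{j=1}^{2n}(T_j-T_j^{-1}),\qquad B(z)=2n-2\sum_{i,j}\delta_{x_i,y_j}.\tag{5}
$$

Here $T_j$ increases the $j$-th argument of $u$ by one. This is the Hubbard model of Ref. [1], in a gauge that makes it real.

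On $\ell^2$ the operator $A$ is bounded and antisymmetric, and $B\ge0$, so $\|e^{t\mathcal H}\|\le1$. Every hop changes the parity of $W$, whence $\mathcal H^T=(-1)^W\mathcal H(-1)^W$.

The quantities of interest are

$$
G_t(z,z')=e^{t\mathcal H}(z,z'),\qquad \bar G_t(z,z')=\sum_{j\in\mathbb Z}G_t(z+j,z'),\tag{6}
$$

where $z+j$ is the translate of $z$. They give $O_{z'}(t)=\sum_zG_t(z,z')O_z$. For $\bar O_z=\sum_jO_{z+j}$ they give $\bar O_{z'}(t)=\sum_z\bar G_t(z,z')\bar O_z$, with one $z$ from each translation class.

These amplitudes are also correlation functions. Wick ordering with respect to the infinite-temperature state of density $\rho$ commutes with one-body unitaries, and hence with (1). It makes the monomials orthogonal. The stationary correlator of two Wick-ordered monomials is therefore $[\rho(1-\rho)]^nG_t$.

## 3 Diffusive eigenoperators of arbitrary degree

### 3.1 States of $n$ $k$-$\Lambda$ strings

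Regard the $x$'s and $y$'s as positions of up and down spins. An antisymmetric function $\psi:\mathbb Z^{2n}\to(\mathbb C^2)^{\otimes2n}$ defines $u(z)$ as the $\uparrow\downarrow\cdots\uparrow\downarrow$ component of $\psi(x_1,y_1,\dots,x_n,y_n)$.

We use the Bethe ansatz in the following form [8,9]. Choose nonzero complex numbers $w_1,\dots,w_{2n}$ and a spin vector $\alpha_{\rm id}$, and put $v_j=J(w_j+1/w_j)$. For $r_1\le\dots\le r_{2n}$ set

$$
\psi(r)=\sum_{P\in S_{2n}}\alpha_P\prod_jw_{P(j)}^{r_j},\qquad \alpha_{P\circ(j,j+1)}=Y_j(v_{P(j)}-v_{P(j+1)})\,\alpha_P,\tag{7}
$$

$$
Y_j(v)=-\frac{v\,\Sigma_j+2\gamma}{v+2\gamma},\tag{8}
$$

where $\Sigma_j$ exchanges spins $j$ and $j+1$. The recursion is consistent by the Yang–Baxter equation and $Y_j(v)Y_j(-v)=1$. The antisymmetric extension of (7) is an eigenfunction of (5) with eigenvalue $\sum_j[J(w_j-1/w_j)-\gamma]$. This algebraic statement holds whenever $v_i-v_j+2\gamma\ne0$ for all $i<j$, since only these denominators occur along reduced words.

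For small complex $p_1,\dots,p_n$ define

$$
\Omega_a=\sqrt{\gamma^2-4J^2\sin^2\tfrac{p_a}2},\qquad \zeta_a=\frac{2iJ\sin\frac{p_a}2}{\gamma+\Omega_a},\qquad \mu_a=\frac{2\gamma\tan\frac{p_a}2}{\Omega_a}.\tag{9}
$$

Near zero, $\zeta_a\simeq iJp_a/2\gamma$ and $\mu_a\simeq p_a$. We choose

$$
w_{2a-1}=e^{ip_a/2}/\zeta_a,\qquad w_{2a}=e^{ip_a/2}\zeta_a,\qquad \alpha_{\rm id}=\epsilon^{\otimes n},
$$

where $\epsilon=\,\uparrow\downarrow-\downarrow\uparrow$ is the singlet. Then $v_{2a-1}=\Lambda_a+\gamma$ and $v_{2a}=\Lambda_a-\gamma$, with $\Lambda_a=-2i\gamma/\mu_a$. We call $2a-1$ and $2a$ the *ends* of string $a$.

The eigenvalue $E$, and two factors needed below, are

$$
E(p)=\sum_a2(\Omega_a-\gamma),\qquad \nu(p)=\prod_a\frac{\gamma}{\Omega_a},\qquad \omega(p)=\prod_{a<b}\omega_{ab},\tag{10}
$$

$$
\omega_{ab}=1+\frac{2\gamma}{\Lambda_a-\Lambda_b}=1+\frac{i\mu_a\mu_b}{\mu_b-\mu_a}.
$$

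For small momenta $E=-\mathcal D\sum_ap_a^2+O(p^4)$. We define the right and left eigenfunctions by

$$
\Phi_p(z)=\omega(p)\,u(z),\qquad \tilde\Phi_p(z)=(-1)^{W(z)}\Phi_{-p}(z).
$$

Both have eigenvalue $E(p)$, and both are real for imaginary $p$.

### 3.2 Structure of the amplitudes

The operator $Y(2\gamma)$ annihilates the singlet. If $2a$ stands to the left of $2a-1$ in $P$, then $P$ has a reduced word that starts by exchanging these two, so $\alpha_P=0$.

For the remaining, *admissible*, permutations let $Z_a$ and $\ell_a\ge0$ be the midpoint and the separation of the two positions occupied by string $a$. Then

$$
\Phi_p(z)=\omega(p)\sum_{P\ \rm admissible}\alpha_P(z)\prod_ae^{ip_aZ_a}\zeta_a^{\ell_a}.\tag{11}
$$

Here $\alpha_P(z)$ is the spin component selected by $z$, including the sign from sorting the positions. We need three properties.

**(i) Crossings.** The vector $\alpha_P$ contains one $Y$-operator for each inverted pair of ends. Such a pair belongs to two different strings $a<b$, which we then say *cross*. The operator is

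$$
Y=-\Sigma-\frac{i\mu_a\mu_b}{\mu_b-\mu_a+ik\mu_a\mu_b}(1-\Sigma),\qquad k\in\{0,1,2\}.\tag{12}
$$

Replacing every $Y$ by $-\Sigma$, and $\omega$ by $1$, gives the antisymmetrized product of $n$ independent strings,

$$
\Phi^0_p(z)=\sum_{\sigma,\pi\in S_n}{\rm sgn}(\pi)\prod_jf_{p_{\sigma(j)}}(x_j,y_{\pi(j)}),\qquad f_{p_a}(x,y)=e^{ip_a(x+y)/2}\zeta_a^{|x-y|}.\tag{13}
$$

**(ii) Symmetry.** Any spin $\chi$ satisfies $\epsilon_{12}\chi_3+\chi_1\epsilon_{23}=\epsilon_{13}\chi_2$. Inserting this in (8) gives

$$
Y_1(\Lambda+\gamma-v)\,Y_2(\Lambda-\gamma-v)\;\epsilon\otimes\chi=\frac{\Lambda-\gamma-v}{\Lambda+\gamma-v}\;\chi\otimes\epsilon .\tag{14}
$$

Apply (14) to both ends of a second string. Exchanging two adjacent intact strings $a,b$ then multiplies the amplitude by $\omega_{ba}/\omega_{ab}$. Thus $\Phi_p$ is symmetric in $p$. Moreover, the term with intact strings in the order $\sigma$ has coefficient $\omega(p_\sigma)\epsilon^{\otimes n}$, where $p_\sigma=(p_{\sigma(1)},\dots,p_{\sigma(n)})$.

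**(iii) Open strings.** Suppose $\alpha_P(z)\ne0$, and let $o$ strings have one end on each side of a given bond. Then

$$
o\ge|N_x-N_y|,\qquad\text{and hence}\qquad \sum_a\ell_a\ge W(z).\tag{15}
$$

To see this, build $P$ in three steps. First reorder intact strings so that those lying entirely to the left of the bond come first, followed by the $o$ open ones. By (ii) this only produces a scalar. Next separate the ends of the open strings. The left side now carries singlets and $o$ further spins. Finally permute each side separately, which conserves its total $S^z$. This proves the first inequality, and summing over bonds gives the second.

### 3.3 Hydrodynamic limit of the wave functions

**Lemma 1.** *The function $\Phi_p(z)$ is holomorphic in a polydisc around $p=0$ that does not depend on $z$. With $W=W(z)$,*

$$
\Phi_p(z)=\Big(\frac{iJ}{2\gamma}\Big)^WQ_z(p)+O(|p|^{W+1}),\qquad Q_z(p)=\sum_{\sigma\in S_n}\sum_{\pi\ \rm optimal}{\rm sgn}(\pi)\prod_jp_{\sigma(j)}^{|x_j-y_{\pi(j)}|},\tag{16}
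$$

*where $\pi$ runs over the minimizers in (4). The polynomial $Q_z$ is never zero.*

*Proof.* By (11) and (12), poles can lie only on the hypersurfaces $\mu_b-\mu_a+ik\mu_a\mu_b=0$ with $a<b$. For $k=1,2$, exchanging $p_a$ and $p_b$ maps such a hypersurface to one that is not in this list. Symmetry therefore excludes these poles.

It remains to consider $p_a=p_b$. The product of (7) with $\prod_{i<j}(v_i-v_j+2\gamma)$ is a Laurent polynomial in the $w$'s. It vanishes when two $w$'s coincide, because one can make them adjacent and use $Y(0)=-1$. At a generic point of $p_a=p_b$, only the factor $v_{2a}-v_{2b-1}+2\gamma=\Lambda_a-\Lambda_b$ vanishes, and its zero is simple. Hence $u$ is regular there and $\Phi=\omega u$ has at most a simple pole. A symmetric function cannot have a simple pole on $p_a=p_b$. So $\Phi$ has no polar hypersurface and is holomorphic.

Now let $p\to0$ along a generic ray. Then $Y=-\Sigma+O(p)$ and $\omega=1+O(p)$, so (15) gives $\Phi-\Phi^0=O(|p|^{W+1})$. Expanding (13) yields (16).

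Finally, the identity is the unique minimizer of $\sum_j(x_j-y_{\pi(j)})^2$. No other matching therefore has the same multiset of lengths, and $\prod_jp_j^{|x_j-y_j|}$ has a positive coefficient in $Q_z$. ∎

## 4 Hydrodynamic projections

Fix $\beta=1/(40n)$ and introduce

$$
R=t^{\frac12+\beta},\qquad \kappa=t^{-\frac12+3\beta},\qquad \mathcal C=\Big\{p:\ |{\rm Re}\,p_a|\le\kappa,\ \ {\rm Im}\,p_a=\frac{n+1-2a}{R}\Big\}.\tag{17}
$$

We call a quantity *negligible*, and write $O(t^{-\infty})$, if it is $O(t^{-M})$ for every $M$. Constants $C$ are independent of $t$, and $\|\cdot\|$ is the $\ell^2$ norm.

**Theorem 1.** *For fixed $z'$, and uniformly in $|z|\le R$,*

$$
G_t(z,z')=\frac1{n!}\int_{\mathcal C}\frac{d^np}{(2\pi)^n}\,\frac{\nu(p)}{\omega(p)}\,e^{tE(p)}\,\Phi_p(z)\,\tilde\Phi_p(z')+O(t^{-\infty}).\tag{18}
$$

*For fixed $z,z'$ the same formula holds for $\bar G_t$, with $2\pi\delta(\sum_ap_a)$ inserted in the integral.*

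The proof has three steps.

1. The integral is an almost exact solution of $\dot u=\mathcal Hu$.
2. It has the same overlaps with the slow left eigenfunctions as $G_t$.
3. A solution whose overlaps are negligible becomes negligible.

We first record some bounds. For small complex $p$ we have ${\rm Re}\,E\le-|{\rm Re}\,p|^2/C+C|{\rm Im}\,p|^2$. If $|p|\le C\kappa$ and $|p_a-p_b|\ge1/R$, the fraction in (12) and $\omega_{ab}-1$ are $O(\kappa^2R)$, which tends to zero.

Let $\mathcal K=[-\kappa/4,\kappa/4]^n$. Let $\mathcal S$ be the set of $q$ with

$$
|{\rm Re}\,q_a|\le\kappa/2,\qquad |{\rm Im}\,q_a|\le2n^3/R,\qquad |q_a-q_b|\ge1/R\quad(a\ne b).
$$

A bound on $\mathcal S$ for a holomorphic function carries over to $\mathcal K$. Indeed, for $q\in\mathcal K$ consider the line $q+\tau(1,\dots,n)/R$. Some circle $|\tau|={\rm const}\le2n^2$ stays at distance at least $1$ from the $\binom n2$ values of $\tau$ at which two entries coincide. This circle lies in $\mathcal S$, and the maximum principle applies.

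Hence (11) and (15) give, for $q\in\mathcal S\cup\mathcal K$ and all $z$,

$$
|\Phi_q^0(z)|+\frac{|\Phi_q(z)-\Phi_q^0(z)|}{\kappa^2R}\le C\,(C\kappa)^{W(z)}e^{C|z|/R}.\tag{19}
$$

We denote overlaps by $\mathcal Fu(q)=\sum_z\tilde\Phi_q(z)u(z)$.

### 4.1 Wave packets

Let $s_0=t^{1-4\beta}$. For $s_0\le s\le t$ and holomorphic $\phi$ define

$$
K_s[\phi](z)=\int_{\mathcal C}\frac{d^np}{(2\pi)^n}\,\nu(p)\,e^{sE(p)}\phi(p)\,\frac{\Phi_p(z)}{\omega(p)}.\tag{20}
$$

The contour depends on $t$ but not on $s$, so $\partial_sK_s=\mathcal HK_s$ holds exactly. Let $V_s[\phi]$ be the restriction of $K_s[\phi]$ to $|z|\le R$.

**Lemma 2.** *Let $\phi=e^{-ip\cdot X}\phi_0(p)$, where $\phi_0$ is a fixed holomorphic function and $X_1\le\dots\le X_n$ are real with $|X_a|\le t^{1/2}$. For $|z|\le2R$, the contribution of a permutation $P$ to (20) is uniformly negligible unless*

$$
\ell_a\le t^\beta\quad\text{and}\quad|Z_a-X_a|\le\Delta:=t^{\beta/2}s^{1/2}\qquad\text{for all }a.
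$$

*Proof.* All factors in the term are bounded on $\mathcal C$, and $|\zeta_a|\le C\kappa$. This gives the first condition, which we now assume.

Put $d_a=Z_a-X_a$ and suppose that some $d_a>\Delta$. Then $[0,\Delta]$ contains an open interval of length $\Delta/n$ free of $d$'s. Let $I$ be the set of indices whose $d_a$ lies to the right of this interval.

If strings $a<b$ cross, then $Z_a\ge Z_b-t^\beta$, and so $d_a\ge d_b-t^\beta$. Since $\Delta/n>t^\beta$, it follows that $b\in I$ implies $a\in I$.

Shift all $p_a$ with $a\in I$ by $is^{-1/2}$. This does not decrease ${\rm Im}(p_a-p_b)$ for any crossing pair $a<b$, so the operators (12) remain holomorphic and bounded. On the shifted contour $e^{sE}$ is bounded, while $|e^{ip\cdot d}|\le Ce^{-t^{\beta/2}/n}$. The side faces of the deformation contribute $O(e^{-\kappa^2s_0/C})=O(e^{-t^{2\beta}/C})$.

If some $d_a<-\Delta$, the same argument applies with a downward shift. ∎

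For such $\phi$, the function $K_s$ is negligible near $|z|=R$. Hence $\partial_sV_s-\mathcal HV_s$ is negligible and supported near that boundary. Duhamel's formula and (19) give, for $s_0\le s'\le s\le t$ and $q\in\mathcal S$,

$$
\|V_s-e^{(s-s')\mathcal H}V_{s'}\|=O(t^{-\infty}),\qquad \mathcal FV_s(q)=e^{(s-s')E(q)}\mathcal FV_{s'}(q)+O(t^{-\infty}).\tag{21}
$$

### 4.2 Overlaps

**Lemma 3.** *For every fixed symmetric holomorphic $g$, uniformly in $q\in\mathcal S$,*

$$
\mathcal FV_{t/2}[g/n!](q)=e^{tE(q)/2}g(q)+O(t^{-\infty}).
$$

*Proof.* We show that any fixed holomorphic $\phi$ satisfies

$$
\mathcal FV_{t/2}[\phi](q)=e^{tE(q)/2}\sum_\sigma\omega(-q_\sigma)\,\phi(q_\sigma)+O(t^{-\infty}).\tag{22}
$$

This suffices because $\sum_\sigma\omega(q_\sigma)=n!$. Indeed, that sum is a symmetric rational function of the $\Lambda$'s with at most simple poles on $\Lambda_a=\Lambda_b$. It is therefore a polynomial, and it tends to $n!$ along generic rays to infinity.

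*Well-separated packets.* Let $L=t^{1/2-\beta}$, and take $\phi=e^{-ip\cdot X}$ with $X_a\in[2aL,(2a+1)L]$. At $s=s_0$ we have $\Delta\ll L$, so by Lemma 2 only $P={\rm id}$ contributes. Up to negligible terms, $V_{s_0}$ is thus supported on

$$
|x_a-y_a|\le t^\beta,\qquad \big|\tfrac12(x_a+y_a)-X_a\big|\le\Delta .
$$

On this set it is a product of $n$ one-string integrals.

On the same set, every term of $\tilde\Phi_q$ in which a string links two different pairs $(x_a,y_a)$ is negligible. By (ii),

$$
\tilde\Phi_q(z)=\sum_\sigma\omega(-q_\sigma)\prod_ae^{-iq_{\sigma(a)}(x_a+y_a)/2}\,\zeta(q_{\sigma(a)})^{|x_a-y_a|}+O(t^{-\infty}).
$$

The overlap therefore factorizes for each $\sigma$. In a single factor, fix $x-y$ and sum over the midpoint $Z$:

$$
\sum_{Z_-\le Z<Z_+}e^{i(p-q)Z}=\frac{e^{i(p-q)Z_+}-e^{i(p-q)Z_-}}{e^{i(p-q)}-1},\qquad Z_\pm=X\pm\Delta+O(1).
$$

Move the $p$-contour to ${\rm Im}\,p=-s_0^{-1/2}$, where the $Z_-$ term is negligible. Then move the $Z_+$ term to ${\rm Im}\,p=s_0^{-1/2}$, where it too is negligible. Only the residue at $p=q$ remains.

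The sum over $x-y$ then gives $\sum_m\zeta^{2|m|}=\Omega/\gamma$, which cancels the factor $\gamma/\Omega$ in $\nu$. Each factor thus equals $e^{s_0E(q)}e^{-iqX}$ up to a negligible error. Together with (21), this proves (22) uniformly for $X$ in the chosen box.

*General $\phi$.* Let $D(X)$ be the error in (22) for $\phi=e^{-ip\cdot X}$. It is an entire function of $X$. For complex $|X_a|\le t^{1/2}$, both $e^{tE(p)/2-ip\cdot X}$ on $\mathcal C$ and its counterpart on $\mathcal S$ are bounded. Hence $|D|\le t^C$ there.

On $|X_a|\le(2n+1)L$, the Taylor polynomial of $D$ of degree $M$ therefore differs from $D$ by $O(t^{C-M\beta})$. This polynomial is consequently $O(t^{C-M\beta})$ on the real box. Rescale $X$ by $L$ and use the equivalence of norms on polynomials of degree $M$. The same bound then holds on the complex polydisc $|X_a|\le L$.

As $M$ is arbitrary, $D$ is negligible on this polydisc, and so is each of its derivatives at $X=0$. This is (22) for polynomial $\phi$. For holomorphic $\phi$, a Taylor remainder of order $M$ contributes $O(t^C\kappa^M)$. ∎

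### 4.3 Decay of the remainder

Let $\Pi$ project onto diagonal configurations, and write $u^0=\Pi u$ and $u^1=u-u^0$. We have $\Pi A\Pi=0$ and $B\ge2(1-\Pi)$.

Let $\varphi(z)$ change by at most one in a hop, and let $0<\eta\le1$. Then $e^{\eta\varphi}\mathcal He^{-\eta\varphi}=\mathcal H+A'$, with $\|A'\|\le C\eta$ and $\Pi A'\Pi=0$. Therefore

$$
{\rm Re}\,(u,(\mathcal H+A')u)\le-2\gamma\|u^1\|^2+C\eta\|u\|\,\|u^1\|\le C\eta^2\|u\|^2 ,
$$

which gives

$$
\|e^{\eta\varphi}e^{s\mathcal H}e^{-\eta\varphi}\|\le e^{C\eta^2s}.\tag{23}
$$

**Lemma 4.** *Suppose $u$ is supported in $|z|\le R$, that $\|u\|\le t^C$, and that $\mathcal Fu$ is negligible on $\mathcal K$. Then $\|e^{t\mathcal H/2}u\|$ is negligible.*

*Proof.* Let $u_s=e^{s\mathcal H}u$ for $0\le s\le t/2$. Apply (23) with $\eta=t^{-1/2}$ and $\varphi=\max(|z|-R,0)$. The part of $u_s$ with $|z|>2R$ is then negligible, even with the weight $e^{C|z|/R}$. By (19), $\mathcal Fu_s=e^{sE}\mathcal Fu$ is well defined, and it is negligible on $\mathcal K$.

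*Dissipation.* The equation of motion reads

$$
\dot u^0=\Pi Au^1,\qquad \dot u^1=Au^0+(1-\Pi)\mathcal Hu^1 .
$$

It implies

$$
\frac{d}{ds}\|u\|^2\le-4\gamma\|u^1\|^2,\qquad \frac d{ds}{\rm Re}\,(Au^0,u^1)\ge\tfrac12\|Au^0\|^2-C\|u^1\|^2 .
$$

For a small fixed $\theta>0$, the functional $\mathcal N=\|u\|^2-\theta\,{\rm Re}\,(Au^0,u^1)$ is thus comparable to $\|u\|^2$ and obeys

$$
\dot{\mathcal N}\le-\big(\|u^1\|^2+\|Au^0\|^2\big)/C.\tag{24}
$$

*Fourier splitting.* Consider any $u$ supported in $|z|\le2R$. From (5),

$$
\|Au^0\|^2=2J^2\sum|u(x;x)-u(x';x')|^2 ,
$$

where the sum runs over pairs of $n$-element sets that differ by one nearest-neighbour move.

Define $U(x_1-1,\dots,x_n-n)=u(x;x)$ and extend $U$ symmetrically to $\mathbb Z^n$. Sorting maps each edge of $\mathbb Z^n$ to such a move, with bounded multiplicity. Hence $\|u^0\|\le\|U\|$ and $\|\nabla U\|\le C\|Au^0\|$.

We compare the Fourier transform $\hat U(q)=\sum_mU(m)e^{-iq\cdot m}$ with $\mathcal Fu(q)$ for $q\in\mathcal K$. By (13) and (19), the coefficients of $u(z)$ in the two expressions differ by:

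- $O(1)$ on the $O(R^{n-1})$ diagonal configurations that contain adjacent sites;
- $O(\kappa^2R)$ on the other $O(R^n)$ diagonal configurations;
- $O((C\kappa)^W)$ on the $O(R^nW^n)$ configurations with a given $W\ge1$.

Since $\kappa\le\kappa^2R\le R^{-1/2}$, the Cauchy–Schwarz inequality gives $|\hat U-\mathcal Fu|^2\le CR^{n-1}\|u\|^2$. Splitting Parseval's integral into $\mathcal K$ and its complement, we find

$$
\|u\|^2\le\|u^1\|^2+C\kappa^{-2}\|Au^0\|^2+C\sup_{\mathcal K}|\mathcal Fu|^2+C\kappa^nR^{n-1}\|u\|^2.\tag{25}
$$

The last term can be absorbed, because $\kappa^nR^{n-1}=t^{1/10}/R\to0$.

Apply (25) to the restriction of $u_s$ to $|z|\le2R$, and combine it with (24). This yields $\dot{\mathcal N}\le-\kappa^2\mathcal N/C+O(t^{-\infty})$. Since $\kappa^2t=t^{6\beta}$, the claim follows. ∎

### 4.4 Proof of Theorem 1

Apply (23) with $\varphi=|z|$ and $\eta=t^{-1/2}$. For $s\le t$, the function $G_s(\cdot,z')$ is negligible outside $|z|\le R/4$, even with the weight $e^{C|z|/R}$. Its overlaps are $e^{sE(q)}\tilde\Phi_q(z')$.

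Take $g(p)=\tilde\Phi_p(z')$, which is symmetric and holomorphic by Section 3. Let $u$ be the difference between $V_{t/2}[g/n!]$ and the restriction of $G_{t/2}(\cdot,z')$ to $|z|\le R$. By Lemma 3, $\mathcal Fu$ is negligible on $\mathcal S$, and hence on $\mathcal K$. Lemma 4 and (21) show that $\|V_t[g/n!]-G_t(\cdot,z')\|$ is negligible. This is (18).

For $\bar G_t$ it suffices to sum (18) over translations $|j|\le R/2$. We have $\Phi_p(z+j)=e^{ijp_{\rm tot}}\Phi_p(z)$, with $p_{\rm tot}=\sum_ap_a$. At negligible cost, shrink $\mathcal C$ to a product of segments of length of order $\kappa$ in $p_{\rm tot}$ and the differences $p_a-p_{a+1}$.

Now treat the geometric sum as in Lemma 3, shifting $p_{\rm tot}$ by $\pm it^{-1/2}$ at fixed differences. No zero of $\omega$ is met, and only the residue at $p_{\rm tot}=0$ survives. ∎

## 5 Late-time limit

### 5.1 Exponents and amplitudes

Define the Gaussian integral

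$$
\langle F\rangle=\frac1{n!}\int_{\mathbb R^n}\frac{d^nk}{(2\pi)^n}\,e^{-\sum_ak_a^2}F(k).\tag{26}
$$

**Theorem 2.** *For fixed $z,z'$, both $G_t$ and $\bar G_t$ have complete asymptotic expansions in powers of $t^{-1/2}$. With $m=W(z)+W(z')$,*

$$
G_t(z,z')=\Big(\frac{iJ}{2\gamma}\Big)^m(\mathcal Dt)^{-\frac{n+m}2}\Big[\langle Q_zQ_{z'}\rangle+O(t^{-1/2})\Big].\tag{27}
$$

*For even $m$, the correction in the bracket is*

$$
\frac{\pi}{\sqrt{\mathcal Dt}}\sum_{a<b}\big\langle k_a^2\,\delta(k_a-k_b)\,Q_zQ_{z'}\big\rangle+O(t^{-1}).\tag{28}
$$

*The same formulas hold for $\bar G_t$, with $n-1$ in place of $n$ in the exponent and $2\pi\delta(\sum_ak_a)$ inserted in (26).*

*Proof.* In (18), expand each $1/\omega_{ab}$ as a geometric series and Taylor expand all holomorphic factors, keeping $e^{-\mathcal Dt\sum p_a^2}$. The expansion parameters $\kappa^2R$, $\kappa$ and $t\kappa^4$ are negative powers of $t$. The remainder can therefore be made smaller than any given power.

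Each retained term is a Gaussian times a power of $t$ times a homogeneous rational function, with poles only at $p_a=p_b$. Extend the contours to infinite horizontal lines. The integral then depends only on the ordering of these lines, and rescaling $p=k/\sqrt{\mathcal Dt}$ gives a pure power of $t$. By (16), the leading term is (27).

For even $m$, the terms of degree $m+1$ in $\Phi\tilde\Phi$ integrate to zero. The only other term of this order is $Q_zQ_{z'}\sum_{a<b}ik_ak_b/(k_a-k_b+i0)$. Its principal value vanishes by symmetry, which leaves (28). ∎

Since $Q_z\neq0$ by Lemma 1, the autocorrelation of every monomial has exponent exactly $n/2+W(z)$:

$$
G_t(z,z)\sim(-1)^W\Big(\frac J{2\gamma}\Big)^{2W}\langle Q_z^2\rangle\,(\mathcal Dt)^{-n/2-W}.\tag{29}
$$

For products of densities, $Q_z=Q_{z'}=n!$. Evaluating the Gaussian integrals gives

$$
\bar G_t(z,z')=\frac{n!}{\sqrt n}\,(4\pi\mathcal Dt)^{-\frac{n-1}2}\Big[1+\frac{(n-1)(n-2)}8\sqrt{\frac{\pi}{2\mathcal Dt}}+O(t^{-1})\Big].\tag{30}
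$$

For $n=2$ this is the coefficient $(2\pi\mathcal Dt)^{-1/2}$ of Ref. [5], with each pair of sites counted once.

The correction in (30) first appears for sextic operators. It is produced by the factor $1/\omega$, whose poles are the bound states of two diffusive modes.

### 5.2 Translationally invariant operators

The polynomial $Q_z$ can vanish on the hyperplane $\sum_ap_a=0$. Theorem 2 alone therefore does not show that $\bar O_z$ has a tail. The following result settles this.

**Theorem 3.** *Let $n\ge2$. For every $z$, the restriction of $\Phi_p(z)$ to $\sum_ap_a=0$ has a finite order of vanishing $\xi(z)\ge W(z)$ at $p=0$. Moreover,*

$$
\bar G_t(z,z)\sim(-1)^{W(z)}a_z\,(\mathcal Dt)^{-\frac{n-1}2-\xi(z)},\qquad a_z>0.\tag{31}
$$

*One has $\xi(z)=W(z)$ if and only if $\sum_ap_a$ does not divide $Q_z$.*

*Proof.* Choose nonzero reals $h_1>\dots>h_n$ with sum zero, which is possible for $n\ge2$. Put $p=i\tau h$. The $\Omega_a$ are positive for all $\tau>0$, so (11) continues meromorphically along this ray. As $\tau\to\infty$,

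$$
|\zeta_a|\to1,\qquad \Lambda_a\sim-{\rm sgn}(h_a)\,Je^{\tau|h_a|/2}.
$$

Hence $|\Lambda_a-\Lambda_b|\to\infty$, so that $Y\to-\Sigma$ and $\omega\to1$.

Let $Z_a^0=(x_a+y_a)/2$. We claim that every nonzero term in (11) satisfies $h\cdot Z\ge h\cdot Z^0$.

Fix $k$ and a bond. By (15), the number of strings lying entirely to the left of the bond is $(N_x+N_y-o)/2\le\min(N_x,N_y)$. The number of ends of strings $1,\dots,k$ to its left is therefore at most

$$
\min\big\{2k,\ k+\min(N_x,N_y),\ N_x+N_y\big\}=\min(N_x,k)+\min(N_y,k).
$$

The right-hand side counts the points $x_1,\dots,x_k,y_1,\dots,y_k$ to the left of the bond. As this holds for every bond, $\sum_{a\le k}Z_a\ge\sum_{a\le k}Z_a^0$, with equality for $k=n$. Summation by parts proves the claim.

It follows that $e^{\tau h\cdot Z^0}(\Phi-\Phi^0)\to0$. In (13), the rearrangement inequality shows that $\sigma=\pi={\rm id}$ is the unique dominant term. Thus $e^{\tau h\cdot Z^0}|\Phi_{i\tau h}(z)|\to1$. The restriction is not identically zero, and $\xi(z)$ is finite.

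Since $\Phi$ is real for imaginary $p$, its leading term on the hyperplane is $i^\xi F(p)$, with $F$ a nonzero real homogeneous polynomial. The leading term of $\Phi\tilde\Phi$ is then $(-1)^WF^2$. The expansion used for Theorem 2 gives (31), with $a_z=\langle2\pi\delta(\sum_ak_a)F^2\rangle>0$. The last assertion follows from (16). ∎

As an example, let $n\ge3$ and suppose that the intervals joining $x_j$ to $y_j$ are disjoint, with lengths $\ell_j$. Only the identity matching is optimal, so

$$
Q_z(1-n,1,\dots,1)=(n-1)!\sum_j(1-n)^{\ell_j}.
$$

Divide by the lowest power of $1-n$ and reduce modulo $n-1$. The sum can vanish only if exactly $n-1$ of the lengths are minimal, and the remaining length must then be larger by one. For all other lengths, $\xi(z)=W(z)$.

### 5.3 Quartic operators

For $n=2$ there are six admissible permutations. Write $f_a=f_{p_a}$. Equations (8) and (14), together with $\epsilon_{13}\epsilon_{24}=\epsilon_{12}\epsilon_{34}+\epsilon_{14}\epsilon_{23}$, give

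$$
\begin{aligned}
\omega\psi={}&\epsilon_{12}\epsilon_{34}\,\omega_{12}\big[f_1(r_1,r_2)f_2(r_3,r_4)-f_1(r_1,r_3)f_2(r_2,r_4)\big]\\
&+\epsilon_{14}\epsilon_{23}\,\omega_{12}\omega_{21}\big[f_1(r_1,r_4)f_2(r_2,r_3)-f_1(r_1,r_3)f_2(r_2,r_4)\big]+(p_1\leftrightarrow p_2).
\end{aligned}\tag{32}
$$

Set $p_1=-p_2=p$, so that $\zeta_2=-\zeta_1$ and $\omega_{12}=1+ip/2+O(p^3)$. Let $\chi(m)=2$ for odd $m$ and $\chi(m)=imp$ for even $m$. To leading order in $p$,

$$
\Phi_{(p,-p)}(z)\simeq(-1)^{x_1-y_1}\Big(\frac{iJp}{2\gamma}\Big)^W\times
\begin{cases}
\chi(x_2-x_1)\,\chi(y_2-y_1), & x_2\le y_1\text{ or }y_2\le x_1,\\
2, & \text{otherwise, }W\text{ even},\\
i(x_2-x_1+y_2-y_1-1)\,p, & \text{otherwise, }W\text{ odd}.
\end{cases}\tag{33}
$$

Up to conventions, this is the zero-momentum wave function of Ref. [5]. Write it as $b(z)\,p^{\xi(z)}$. In all three cases $b(z)\ne0$ and $\xi(z)$ is even. Theorem 1 now gives

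$$
\bar G_t(z,z')\sim\frac{(-1)^{W(z')}\,b(z)\,b(z')}{4\pi}\;\Gamma\Big(\frac{1+\xi(z)+\xi(z')}2\Big)\,(2\mathcal Dt)^{-\frac{1+\xi(z)+\xi(z')}2}.\tag{34}
$$

This holds for every pair of quartic monomials and every $\gamma>0$, and the amplitude never vanishes. The main formula of Ref. [5] corresponds to diagonal $z'$, for which $b(z')=2$ and $\xi(z')=0$.

## 6 Conclusions

We have obtained the hydrodynamic projections of all charge-neutral monomials in the dephased tight-binding chain, to all orders in $t^{-1/2}$. The eigenoperators enter only near zero momentum, and everything else is controlled by dissipation. This is why neither a classification of Bethe states nor a restriction on $\gamma/J$ is needed.

Essler and Penc [5] attributed the decay exponents to the small size of the diffusive eigenoperators. Equations (15) and (16) make this quantitative at every degree. The strings must cover a matching of creation sites to annihilation sites, and each bond covered costs a factor $t^{-1/2}$.

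Our estimates are for fixed $n$ and $\gamma$ on the infinite chain. When the Gaussian integrals in Theorem 2 vanish, the exponent has to be read off from later terms of (18). In particular, for $n\ge3$ we have no closed formula for $\xi(z)$ when $\sum_ap_a$ divides $Q_z$. The bound (15) relies on factorized scattering, and it remains open whether the exponents (29) survive for $n\ge2$ in the non-integrable models of Ref. [4].
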